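\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{lemm}[thrm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thrm]{Definition}
\theoremstyle{remark}
\newtheorem{rmrk}[thrm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\vphi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\Var}{Var}

\title{Optimal constants and exponents in Beckner inequalities\\ under curvature-dimension conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the best constant in the weighted Poincaré and Beckner inequalities for the class of measures $\vphi^{-\beta}\mu$, where $\vphi$ is uniformly convex and $\mu$ satisfies $CD(0,n)$, for every $n\geq2$, $\beta>1$ and $p\in(1,2]$. In particular, the range of exponents found by Bakry, Gentil and Scheffer for Cauchy distributions is valid for the whole class and cannot be enlarged. The proof is by localization to generalized inverse Gaussian laws. We also widen the range obtained by Gentil and Zugmeyer under $CD(\rho,n)$ with $\rho>0$ and $n<0$, and find the exact range when $n\leq-3$ or $-1\leq n<0$.
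\medskip

\noindent\textbf{Keywords:} Beckner inequalities, Weighted Poincaré inequality, Curvature-dimension condition, Localization.
\end{abstract}

\section{Introduction}

A probability measure $\mu$ satisfies the Beckner inequality $B_p(C)$, where $p\in(1,2]$, if
\begin{equation}\label{eq:Bp}
\frac{p}{p-1}\left[\int f^2d\mu-\Big(\int f^{2/p}d\mu\Big)^{p}\right]\leq 2C\int|\nabla f|^2d\mu
\end{equation}
for all smooth bounded $f\geq0$. The two ends of this scale are the Poincaré inequality ($p=2$) and the logarithmic Sobolev inequality ($p\to1$). For the Gaussian measure a single constant serves for all exponents~\cite{beckner}, and the same is true under the condition $CD(\rho,\infty)$, $\rho>0$, see~\cite{bgl}.

Measures with polynomial tails need a weight in the energy, and the Poincaré constant then serves for only part of the scale. Let $\mu_{\vphi,\beta}$ be the probability measure on $\R^d$ proportional to $\vphi^{-\beta}dx$, where $\vphi>0$ and $\nabla^2\vphi\geq c\,\mathrm{Id}$ with $c>0$. The inequality in question is
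\begin{equation}\label{eq:weighted}
\frac{p}{p-1}\left[\int f^2d\mu_{\vphi,\beta}-\Big(\int f^{2/p}d\mu_{\vphi,\beta}\Big)^{p}\right]\leq \frac{2}{c(\beta-1)}\int|\nabla f|^2\vphi\, d\mu_{\vphi,\beta}.
\end{equation}
Nguyen proved it for $p=2$ and $\beta\geq d+1$ in~\cite{nguyen14}, and for an interval of exponents in~\cite{nguyen18}. For the Cauchy distributions, $\vphi=1+|x|^2$, Bakry, Gentil and Scheffer~\cite{bgs} reached the larger interval $1+1/(\beta-d)\leq p\leq2$, using a harmonic extension which is specific to this $\vphi$. Gentil and Zugmeyer~\cite{gz} treated general $\vphi$ on a manifold satisfying $CD(0,n)$. By entropy flows, they obtained~\eqref{eq:weighted} for $\beta\geq n+1$ and
\[
p\geq 1+\frac{8(\beta-1-n)+9n}{8\beta(\beta-1-n)+9n}.
\]
This threshold, the best we know of for general $\vphi$, is strictly above $1+1/(\beta-n)$ as soon as $\beta>n+1$. For $\beta<d+1$, weighted Poincaré inequalities for Cauchy distributions are studied in~\cite{bl,bjm,huguet}. Huguet~\cite{huguet} also covers other functions $\vphi$ in that range, under a hypothesis stronger than uniform convexity when $d\geq2$.

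The second setting of~\cite{gz} is the condition $CD(\rho,n)$ with $\rho>0$ and $n<0$. There, $B_p(\frac{n-1}{\rho n})$ is proved for $n<-2$ and $p\geq1+\frac{1-4n}{2n^2+1}$, and no exponent $p<2$ is obtained for $-2\leq n<0$.

Our aim is to find the true constants and ranges. The results are the following.
\begin{itemize}
\item Theorem~\ref{th:main} states that under $CD(0,n)$, for all $\beta>\max(1,n-1)$ and all $p\in(1,2]$,
\[
\int f^2d\mu_{\vphi,\beta}-\Big(\int f^{2/p}d\mu_{\vphi,\beta}\Big)^{p}\leq
\frac{2}{c(\beta-1)}\max\Big(\frac{p-1}{p},\frac1{\beta-n+1}\Big)\int\Gamma(f)\vphi\, d\mu_{\vphi,\beta}.
\]
By Theorem~\ref{th:sharp}, if $n\geq2$ this constant is optimal for all $p$ and $\beta$, and no constant exists when $1<\beta\leq n-1$. So, for $n\geq2$, inequality~\eqref{eq:weighted} holds on the whole class exactly when $\beta\geq n+1$ and $p\geq1+1/(\beta-n)$.
\item Theorem~\ref{th:negative} states that $CD(\rho,n)$, $\rho>0$, implies $B_p(\frac{n-1}{\rho n})$
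\begin{itemize}
\item for $p\geq1-2/n$ if $n\leq-2$, and for no other $p$ if $n\leq-3$;
\item for $\frac{2-p}{p-1}\leq\frac{(n+1)^2}{11|n|}$ if $-2\leq n<-1$;
\item exactly for $\frac{2-p}{p-1}\leq\frac{(n+1)^2}{2|n|}$ if $-1\leq n<0$.
\end{itemize}
For $-3<n<-1$ we bound the threshold from both sides, but do not determine it.
\end{itemize}

Section~\ref{sec:def} fixes the framework and recalls two localization theorems. In Section~\ref{sec:weighted} we reduce the weighted inequalities to one inequality on the half-line and prove their optimality. Negative dimensions are treated in Section~\ref{sec:negative}. The inequality on the half-line, which is the heart of the argument, is proved in Section~\ref{sec:line}, independently of Sections~\ref{sec:weighted} and~\ref{sec:negative}.

\section{Framework and definitions}\label{sec:def}

Throughout, $(M,g)$ is a smooth $d$-dimensional Riemannian manifold without boundary, in which any two points are joined by a minimizing geodesic. Complete connected manifolds and open convex subsets of $\R^d$ are examples. Given a smooth function $V$, let $d\mu=e^{-V}dx$ and $L=\Delta_g-\nabla V\cdot\nabla$. We write $\Gamma(f)=|\nabla f|^2$ and $\Gamma_2(f)=\frac12L\Gamma(f)-\nabla f\cdot\nabla Lf$.

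\begin{defi}[Curvature-dimension condition]
For $\rho\in\R$ and $n\in\R\setminus[0,d)$, the condition $CD(\rho,n)$ means that $\Gamma_2(f)\geq\rho\Gamma(f)+\frac1n(Lf)^2$ for all smooth $f$.
\end{defi}
This is equivalent to $\mathrm{Ric}+\nabla^2V-\frac{\nabla V\otimes\nabla V}{n-d}\geq\rho g$, with $V$ constant if $n=d$ (see~\cite[Lem.~2]{bgs}), which is the form used in~\cite{klartag,milman}.

\begin{defi}[Beckner functional]
For a finite measure $\nu$ of mass $|\nu|>0$, $p\in(1,2]$ and $f\geq0$, set
\[
D_p^\nu(f)=\int f^2d\nu-|\nu|^{1-p}\Big(\int f^{2/p}d\nu\Big)^p .
\]
\end{defi}
This quantity is homogeneous of degree one in $\nu$, so measures need not be normalized. By Hölder's inequality it is nondecreasing in $p$, and $D_2^\nu(f)=\min_r\int(f-r)^2d\nu$. More generally, optimizing in $r$ shows that
\begin{equation}\label{eq:inf}
D_p^\nu(f)=\inf_{r>0}\int r^2\,\Psi_p(f/r)\,d\nu,\qquad\text{where } \Psi_p(s)=s^2-ps^{2/p}+p-1\geq0 .
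\end{equation}
In particular, restricting $\nu$ to a subset can only decrease $D_p^\nu(f)$.

For $n\geq1$, a \emph{$CD(0,n)$ needle} is the image, under a unit speed minimizing geodesic defined on an open interval, of a measure $h^{n-1}dx$ with $h$ positive and concave. We use the two following results.

\begin{thrm}[Klartag {\cite[Thm.~1.2]{klartag}}]\label{th:klartag}
Assume $CD(0,n)$ with $n\geq d\geq2$, and let $M$ have finite diameter. If $F\in L^1(\mu)$ and $\int Fd\mu=0$, there is a disintegration $\mu=\int\mu_\alpha\,d\eta(\alpha)$ such that, for almost every $\alpha$, the measure $\mu_\alpha$ is carried by one point or is a $CD(0,n)$ needle, and $\int Fd\mu_\alpha=0$.
\end{thrm}

\begin{thrm}[Fradelizi--Guédon \cite{fg}]\label{th:fg}
Let $A,B$ be continuous functions on a compact convex set $K\subset\R^2$, and suppose that some log-concave probability measure $\lambda$ on $K$ satisfies $\int A\,d\lambda\geq0$. The supremum of $\int B\,d\lambda$ over all such measures is attained either at a Dirac mass, or at a measure with log-affine density on a segment for which $\int A\,d\lambda=0$.
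\end{thrm}

\section{Weighted inequalities under nonnegative curvature}\label{sec:weighted}

\subsection{Weighted Poincaré and Beckner inequalities}

Fix $c>0$ and a positive function $\vphi\in C^2(M)$ with $\nabla^2\vphi\geq cg$. We assume that $\vphi^{-\beta}\in L^1(\mu)$, and denote by $\mu_{\vphi,\beta}$ the probability measure proportional to $\vphi^{-\beta}\mu$.

\begin{thrm}[Weighted Beckner inequalities]\label{th:main}
Assume $CD(0,n)$ with $n\geq d$, and let $\beta>\max(1,n-1)$. For every $p\in(1,2]$ and every smooth bounded $f\geq0$,
\begin{equation}\label{eq:main}
D_p^{\mu_{\vphi,\beta}}(f)\leq\frac{2}{c(\beta-1)}\max\Big(\frac{p-1}{p},\frac1{\beta-n+1}\Big)\int\Gamma(f)\vphi\, d\mu_{\vphi,\beta}.
\end{equation}
In particular, \eqref{eq:weighted} holds if $\beta\geq n+1$ and $1+\frac1{\beta-n}\leq p\leq2$, while for $\beta\leq n+1$
\[
\Var_{\mu_{\vphi,\beta}}(f)\leq\frac{2}{c(\beta-1)(\beta-n+1)}\int\Gamma(f)\vphi\, d\mu_{\vphi,\beta}.
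\]
\end{thrm}

The relevant parameter is $a=\beta-n>-1$. We put
\[
p_a=2\quad\text{if }-1<a\leq1,\qquad p_a=1+\frac1a\quad\text{if }a>1.
\]
The theorem rests on the next statement, whose proof occupies Section~\ref{sec:line}.

\begin{prop}[Model inequality]\label{pr:model}
Let $a>-1$ and $\gamma\in\R$, and let $\sigma$ be the measure $t^{-a-1}e^{-t-\gamma/t}dt$ on a compact interval $I\subset(0,\infty)$. For every nonnegative $f\in C^1(I)$,
\begin{equation}\label{eq:model}
(a+1)\,D_{p_a}^\sigma(f)\leq\int tf'(t)^2d\sigma .
\end{equation}
\end{prop}

We first deduce the inequality on a needle. To do so we write $\vphi^{-\beta}$ as a mixture of the functions $e^{-s\vphi}$, as is done for the Cauchy kernel in~\cite[Sec.~3]{bgs}, and localize in both variables together.

\begin{lemm}\label{le:needle}
Let $n\geq1$, $\beta>1$ and $a=\beta-n>-1$. On an open interval, let $h$ be positive and concave, and let $\vphi$ be a positive $C^2$ function with $\vphi''\geq2$, such that $\nu=\vphi^{-\beta}h^{n-1}dx$ is finite. For every bounded $C^1$ function $f\geq0$,
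\[
(a+1)(\beta-1)\,D^\nu_{p_a}(f)\leq\int f'^2\vphi\,d\nu .
\]
\end{lemm}

\begin{proof}
Write $p=p_a$. By exhaustion it is enough to treat the restriction of $\nu$ to a compact subinterval $J$. For $R>1$, consider the compact convex set
\[
K_R=\{(s,y):\ 1/R\leq s\leq R,\ y/s\in J\}
\]
and the functions
\[
\omega=s^{a-1}e^{-y^2/s},\qquad F=f(y/s),\qquad G=\frac1s f'(y/s)^2 .
\]
We claim that every log-concave probability measure $\lambda$ on $K_R$ satisfies
\begin{equation}\label{eq:claim}
(a+1)\,D_p^{\omega\lambda}(F)\leq\int G\,\omega\,d\lambda .
\end{equation}

Suppose first that $\lambda$ is log-affine on a segment of a line $y=x_0s+y_0$. If $y_0=0$, then $F$ is constant on the segment and~\eqref{eq:claim} is trivial. Otherwise, $\omega\lambda$ is proportional to $s^{a-1}e^{-y_0^2/s-\ell s}ds$ for some $\ell\in\R$. In the variable $t=y_0^2/s$, this is a multiple of $t^{-a-1}e^{-t-\gamma/t}dt$ with $\gamma=\ell y_0^2$. Moreover $F=f(x_0+t/y_0)$, so that $G=t(dF/dt)^2$. Hence~\eqref{eq:claim} is exactly~\eqref{eq:model}. This argument applies in a neighbourhood of $K_R$. Segments on which $s$ is constant are therefore covered by moving one endpoint slightly and passing to the limit.

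For general $\lambda$, we may assume that $F$ is not $\lambda$-a.e.\ zero, and multiply $f$ by a constant so that $A=(1-F^{2/p})\omega$ has zero integral. Then~\eqref{eq:claim} reads $\int B\,d\lambda\leq0$, where $B=\big((a+1)(F^2-1)-G\big)\omega$. We have $B\leq0$ at every point where $A\geq0$. By the previous paragraph, $B$ has nonpositive integral for every log-affine measure on a segment for which $A$ has zero integral. Theorem~\ref{th:fg} gives the claim.

The function $\psi(x)=\vphi(x)-x^2$ is convex. Hence its perspective $s\psi(y/s)$ is convex in $(s,y)$, and likewise $sh(y/s)$ is concave. So the measure
\[
d\lambda=\big(sh(y/s)\big)^{n-1}e^{-s\psi(y/s)}\,ds\,dy
\]
is log-concave on $K_R$, and~\eqref{eq:claim} applies to it by homogeneity. In the variables $s$ and $x=y/s$,
\[
\omega\,d\lambda=s^{\beta-1}e^{-s\vphi(x)}h(x)^{n-1}\,ds\,dx .
\]
To conclude, let $R\to\infty$ and use that, with $C=\int_0^\infty s^{\beta-2}e^{-s}ds$,
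\[
\int_0^\infty s^{\beta-1}e^{-s\vphi}ds=C(\beta-1)\vphi^{-\beta},\qquad\int_0^\infty s^{\beta-2}e^{-s\vphi}ds=C\vphi^{1-\beta}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Replacing $\vphi$ by $2\vphi/c$, we take $c=2$. It suffices to consider $p=p_a$. Indeed, for $p\leq p_a$ the maximum in~\eqref{eq:main} equals $1/(a+1)$, and $D_p\leq D_{p_a}$. If $p>p_a$, then $p=p_{a'}$ with $a'=1/(p-1)\in[1,a)$. We then use the weaker condition $CD(0,\beta-a')$ and the identity $1/(a'+1)=(p-1)/p$.

A minimizing geodesic between two points of $\{\vphi<R\}$ stays in this set, by convexity. If it has length $\ell$, then $0<\vphi\leq R-\ell^2/4$ at its midpoint. Working on these sets and letting $R\to\infty$, we may therefore assume that $M$ has finite diameter.

If $d=1$, then $M$ is an interval, because it carries a strictly convex function. The measure $\mu$ is itself a $CD(0,n)$ needle and Lemma~\ref{le:needle} is the result. If $d\geq2$, normalize $f$ so that $F=(f^{2/p}-1)\vphi^{-\beta}$ has zero $\mu$-integral, and apply Theorem~\ref{th:klartag}. For almost every $\alpha$, the measure $\vphi^{-\beta}\mu_\alpha$ is finite and
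\[
(a+1)(\beta-1)\int(f^2-1)\vphi^{-\beta}d\mu_\alpha\leq\int\Gamma(f)\vphi^{1-\beta}d\mu_\alpha .
\]
For a nonzero point mass, this holds because $f=1$ at that point. For a needle it follows from Lemma~\ref{le:needle} and $\int Fd\mu_\alpha=0$, since $\vphi''\geq2$ and $f'^2\leq\Gamma(f)$ along a unit speed geodesic. Integration in $\alpha$ gives~\eqref{eq:main}.
\end{proof}

\subsection{Optimality}

\begin{thrm}[Optimality of the constant]\label{th:sharp}
Let $n\geq2$, $\beta>1$, $c>0$ and $p\in(1,2]$. Suppose that $K<\infty$ satisfies
\[
D_p^{\mu_{\vphi,\beta}}(f)\leq K\int\Gamma(f)\vphi\,d\mu_{\vphi,\beta}
\]
for all $CD(0,n)$ spaces and all $\vphi$ and $f$ as above. Then $\beta>n-1$, and $K$ is at least the constant in~\eqref{eq:main}. If $n$ is an integer, the same conclusion holds when the inequality is only assumed on $\R^n$ with the Lebesgue measure.
\end{thrm}

\begin{proof}
Take $c=2$ and set $j=\beta-n+1$.

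Let $\vphi_0(t)=t+t^2$, and let $f\geq0$ be smooth on $[0,\infty)$ and vanish near $0$. We apply the inequality on $M=(\eps,R)$ with $d\mu=t^{n-1}dt$ and $\vphi=\vphi_0-\vphi_0(\eps)+\delta$, for small $\eps,\delta>0$. As $\delta\to0$, the mass of $\nu=\vphi^{-\beta}\mu$ tends to infinity, so the second term of $D_p^\nu(f)$ tends to zero. Letting then $\eps\to0$, we obtain
\begin{equation}\label{eq:hardy}
\int_0^Rf^2\,t^{-j}(1+t)^{-\beta}dt\leq K\int_0^Rf'^2\,t^{1-j}(1+t)^{1-\beta}dt .
\end{equation}
Recall that the infimum of $\int_{t_1}^{t_2}\chi'^2W\,dt$ over the functions $\chi$ going from $0$ to $1$ is $(\int_{t_1}^{t_2}dt/W)^{-1}$. If $j\leq0$, then $t^{j-1}$ is not integrable at $0$. The right-hand side of~\eqref{eq:hardy} can thus be made arbitrarily small with $f=1$ on $[R/2,R]$, which is absurd. So $j>0$.

Now take $f=t^j\chi$ with $0\leq\chi\in C_c^\infty(0,\infty)$, and $R$ large. An integration by parts gives
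\[
\int f'^2t^{1-j}(1+t)^{1-\beta}dt-j(\beta-1)\int f^2t^{-j}(1+t)^{-\beta}dt=\int\chi'^2\,t^{j+1}(1+t)^{1-\beta}dt .
\]
The reciprocal of the last weight behaves like $t^{-j-1}$ at $0$ and like $t^{n-3}$ at infinity. As $n\geq2$, it is integrable at neither end, so the last integral can be made arbitrarily small with $\chi=1$ on $[1,2]$. Hence $K\geq\frac1{j(\beta-1)}$.

It remains to consider the case $\frac{p-1}p>\frac1j$, in which $\beta>n+1$. For a probability measure and bounded $v$, we have $D_p(1+\eps v)=\frac{2(p-1)}p\eps^2\Var(v)+o(\eps^2)$. Take $\vphi=1+|x|^2$ on $\R^d$, with $d\leq n$, and let $v$ run through truncations of $x_1$. Since $\int\vphi\,d\mu_{\vphi,\beta}=2(\beta-1)\int x_1^2d\mu_{\vphi,\beta}<\infty$, we find $K\geq\frac{p-1}{p(\beta-1)}$, as in~\cite{bgs,nguyen18}.

Finally, let $n$ be an integer and assume the inequality only on $\R^n$. We must recover the example on $(\eps,R)$. Consider the polytope $\Omega=\{\eps<x_1<R,\ |x_i|<\eta x_1\text{ for }i\geq2\}$, written as $\bigcap_i\{\ell_i<0\}$ with $\ell_i$ affine, and the functions
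\[
\vphi_N(x)=|x|^2+x_1-\vphi_0(\eps)+\delta+N\sum_i(\ell_i(x))_+^{n+1}.
\]
For large $N$ they are positive and $C^2$, with $\nabla^2\vphi_N\geq2\,\mathrm{Id}$ and $\vphi_N^{-\beta}$ integrable. Use a compactly supported test function equal to $f(x_1)$ on $\Omega$. Letting $N\to\infty$ restricts all the integrals to $\Omega$. Dividing by $(2\eta)^{n-1}$ and letting $\eta\to0$ gives the required inequality on $(\eps,R)$.
\end{proof}

\begin{rmrk}
The values $1\leq n<2$ force $d=1$, and we do not claim that the term $1/(\beta-n+1)$ is optimal for them. For $n=1$, $p=2$ and $\beta<2$ it is not, by~\cite[Thm.~5.1]{gz}.
\end{rmrk}

\section{Spaces with positive curvature and negative dimension}\label{sec:negative}

Let $\rho>0$ and $n<0$. We call $p\in(1,2]$ \emph{admissible} if $B_p(\frac{n-1}{\rho n})$ holds for every complete $M$ and every probability measure $\mu$ satisfying $CD(\rho,n)$. By scaling, this notion does not depend on $\rho$.

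\begin{thrm}[Beckner inequalities under $CD(\rho,n)$]\label{th:negative}
Let $m=-n>0$, $p\in(1,2]$ and $\tau=\frac{2-p}{p-1}$.
\begin{enumerate}
\item[(i)] If $m\geq2$, every $p\geq1+2/m$ is admissible. If $m\geq3$, no other $p$ is.
\item[(ii)] Every admissible $p$ satisfies $\tau\leq\frac{(m-1)^2}{2m}$. If $m\leq1$, this condition is also sufficient.
\item[(iii)] If $1<m<3$ and $\kappa=\frac{3+m}{3-m}$, then $p$ is admissible whenever $\tau\leq\frac{(m-1)^2}{2m(1+2\sqrt\kappa)}$.
\end{enumerate}
\end{thrm}
For $m\leq2$ we have $2(1+2\sqrt\kappa)<11$, which gives the range announced in the introduction.

\begin{proof}
Take $\rho=m+1$, so that $\frac{n-1}{\rho n}=\frac1m$. The probability measure $\nu$ on $\R$ proportional to $(\cosh x)^{-m-1}dx$ satisfies $CD(\rho,n)$. By a theorem of Milman~\cite[Cor.~1.4]{milman}, the boundary measure of a Borel set $A\subset M$ is at least that of a half-line of $\nu$-measure $\mu(A)$. (If $M$ is not orientable, apply it to the orientation cover.) By the classical symmetrization argument based on the coarea formula~\cite{bm}, the monotone function on $(\R,\nu)$ which has the same distribution as $f$ then has no larger Dirichlet energy. So $p$ is admissible if and only if $\nu$ itself satisfies $B_p(1/m)$. In the variable $y=\sinh x$, the measure $\nu$ is proportional to $(1+y^2)^{-1-m/2}dy$, and the inequality reads
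\begin{equation}\label{eq:cauchy}
\frac{p}{2(p-1)}D_p^\nu(f)\leq\frac1m\cE(f),\qquad\cE(f)=\int(1+y^2)f'(y)^2d\nu .
\end{equation}
We shall use the spectrum of $\cE$. With $\ell=(m+1)/2$, multiplication by $(\cosh x)^{-\ell}$ conjugates the associated operator to the Pöschl--Teller operator $-\partial_x^2+\ell^2-\ell(\ell+1)/\cosh^2x$. Its spectrum consists of $[\ell^2,\infty)$ and of the simple eigenvalues $i(m+1-i)$, for integers $0\leq i<\ell$, see~\cite[\S23]{ll}. The eigenfunctions of $\cE$ for $i=0$ and $i=1$ are $1$ and $y$.

\medskip\noindent\emph{Proof of (i).}
Sufficiency is Theorem~\ref{th:main} on $\R$, with dimension parameter $1$, $\vphi=1+y^2$ and $\beta=1+m/2$. This special case is due to~\cite{bgs}.

Let now $m\geq3$ and $N=2/(p-1)>m$. Choose a smooth positive function $F$, with $F'$ compactly supported and $F(s)=(1+s)^{1+N/2}$ near $0$. Near $0$ we have $F^2=(1+s)^{N+2}$, $F^{2/p}=(1+s)^N$ and $F'^2=(1+N/2)^2(1+s)^N$. We test~\eqref{eq:cauchy} on $f(y)=F(\eps y)$.

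For $m>3$, the second and fourth moments of $\nu$ are $M_2=\frac1{m-1}$ and $M_4=\frac3{(m-1)(m-3)}$. If $G$ is smooth and bounded, with Taylor coefficients $G_i$ at $0$, dominated convergence gives
\begin{equation}\label{eq:taylor}
\int G(\eps y)\,d\nu=G_0+G_2M_2\eps^2+G_4M_4\eps^4+o(\eps^4).
\end{equation}
In the resulting expansion of $\frac{2(p-1)}{pm}\cE(f)-D_p^\nu(f)$ the terms of order $\eps^2$ cancel, and the coefficient of $\eps^4$ is
\begin{equation}\label{eq:four}
(N+2)(N-1)\Big[\frac{N}{2m}(M_2+M_4)-\frac{N-1}4(M_4-M_2^2)\Big].
\end{equation}
The bracket equals $\frac{m-N}{2(m-1)^2(m-3)}<0$, so~\eqref{eq:cauchy} fails for small $\eps$.

For $m=3$, the even part of $G$ is $G_0+G_2s^2+G_4s^4\mathbf 1_{|s|\leq1}+O(\min(s^6,s^2))$. So~\eqref{eq:taylor} holds with an error $O(\eps^4)$ and with $M_4$ replaced by $\int_{|y|\leq1/\eps}y^4d\nu$, which tends to infinity. The coefficient of $M_4$ in the bracket of~\eqref{eq:four} is $(3-N)/12<0$, and~\eqref{eq:cauchy} fails again.

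\medskip\noindent\emph{Proof of (ii).}
Take $f=e^{\ell x}\chi(x/R)$, where $0\leq\chi\in C_c^\infty(1,2)$ is nonzero, and let $R\to\infty$. Then $\cE(f)/\int f^2d\nu\to\ell^2$. Since the measure of the support of $f$ tends to zero, Hölder's inequality gives $D_p^\nu(f)/\int f^2d\nu\to1$. Thus~\eqref{eq:cauchy} implies $\frac p{2(p-1)}\leq\frac{\ell^2}m$, which is the stated condition. If $m\leq1$, the spectral gap is $\ell^2$ (see also~\cite{bjm,calderon}), and the converse follows from $D_p^\nu(f)\leq\Var_\nu(f)\leq\cE(f)/\ell^2$.

\medskip\noindent\emph{Proof of (iii).}
The point is that a nonnegative function cannot be too close to $1+\eps y$. Normalize $\int fd\nu=1$ and write $f=1+\eps y+h$, with $\eps\in\R$ and $h$ orthogonal to $1$ and $y$ in $L^2(\nu)$. The description of the spectrum gives
\begin{equation}\label{eq:deficit}
\frac1m\cE(f)-\Var_\nu(f)\geq\frac{(m-1)^2}{4m}\|h\|_2^2 .
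\end{equation}
Let $\alpha=2-2/p\in(0,1]$, and let $\Theta$ be the odd function with $\Theta'(0)=0$ and $\Theta''(s)=\max(-1,\min(\alpha s,1))$. For $s>-1$,
\[
\frac p{2(p-1)}\Psi_p''(1+s)=2+\tau\big(1-(1+s)^{-\alpha}\big)\leq2+\tau\Theta''(s).
\]
We integrate twice from $0$ and take $r=1$ in~\eqref{eq:inf}, to get
\begin{equation}\label{eq:theta}
\frac p{2(p-1)}D_p^\nu(f)\leq\Var_\nu(f)+\tau\int\Theta(\eps y+h)\,d\nu .
\end{equation}
Now $|\Theta''|\leq1$ and $|\Theta'(s)|\leq S(|s|)$, where $S(s)=\int_0^s\min(r,1)dr$. Also $\int\Theta(\eps y)d\nu=0$ by symmetry. Hence
\begin{equation}\label{eq:theta2}
\int\Theta(\eps y+h)\,d\nu\leq\|S(|\eps y|)\|_2\|h\|_2+\frac12\|h\|_2^2 .
\end{equation}
We claim that $\|S(|\eps y|)\|_2^2\leq\kappa\|h\|_2^2$, and may assume $\eps\neq0$. Since $f\geq0$, we have $h\geq-1-\eps y$, so $\|h\|_2^2\geq\frac12\int(|\eps y|-1)_+^2d\nu$. It is therefore enough to prove that
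\begin{equation}\label{eq:Z}
\int_0^\infty Z(s)(\eps^2+s^2)^{-1-m/2}ds\geq0,\qquad Z(s)=\kappa(s-1)_+^2-2S(s)^2 .
\end{equation}
Direct integration gives
\[
\int_0^\infty\frac{(s-1)_+^2}{s^{m+2}}ds=\frac2{(m-1)m(m+1)},\qquad\int_0^\infty\frac{S(s)^2}{s^{m+2}}ds=\frac1{(3-m)(m+1)}+\frac1{m(m-1)},
\]
whence $\int_0^\infty Z(s)s^{-m-2}ds=0$. The function $Z$ changes sign once, from negative to positive, because $(s-1)_+/S(s)$ is nondecreasing. As $s^{m+2}(\eps^2+s^2)^{-1-m/2}$ is increasing, \eqref{eq:Z} follows.

By~\eqref{eq:deficit}, \eqref{eq:theta}, \eqref{eq:theta2} and the claim, \eqref{eq:cauchy} holds as soon as $\tau(\frac12+\sqrt\kappa)\leq\frac{(m-1)^2}{4m}$.
\end{proof}

\section{Results on the half-line}\label{sec:line}

We now prove Proposition~\ref{pr:model}. We write $I=[t_1,t_2]$, and use the letter $\sigma$ for the density as well as for the measure.

\subsection{The cases given by a Poincaré inequality}

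Suppose that $\gamma\leq0$ or $a\leq1$. We show that $(a+1)D_2^\sigma(f)\leq\int tf'^2d\sigma$, which implies~\eqref{eq:model}. Consider the operator
\[
\cL v=\frac1\sigma(t\sigma v')'=tv''+\Big(\frac\gamma t-a-t\Big)v' .
\]
The increasing function $\phi=t^{a+1}$ satisfies $\cL\phi=-(a+1)(\phi-\gamma t^{a-1})$.

If $\gamma\leq0$, then $\cL\phi\leq-(a+1)\phi$. For $v=f-f(t_1)$,
\[
0\leq\int t\Big(v'-\frac{\phi'}{\phi}v\Big)^2d\sigma=\int tv'^2d\sigma+\int\frac{\cL\phi}\phi v^2d\sigma-\Big[t\sigma\frac{\phi'}\phi v^2\Big]_{t_1}^{t_2}\leq\int tv'^2d\sigma-(a+1)\int v^2d\sigma,
\]
and we conclude since $D_2^\sigma(f)\leq\int v^2d\sigma$.

If $\gamma>0$ and $a\leq1$, then $-(\cL\phi)'\geq(a+1)\phi'$, and we argue as in the variational formula of Chen and Wang~\cite{cw}. Let $\lambda$ be the first positive Neumann eigenvalue of $-\cL$ on $I$. By Sturm--Liouville theory, it has an increasing eigenfunction $v$ with $v(t_1)<0<v(t_2)$. Two integrations by parts give
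\[
(a+1)\int t\phi'v'd\sigma\leq-\int t(\cL\phi)'v'd\sigma=-\lambda\int v\,\cL\phi\,d\sigma=\lambda\int t\phi'v'd\sigma-\lambda\big[t\sigma\phi'v\big]_{t_1}^{t_2}.
\]
The last bracket is positive, so $\lambda\geq a+1$.

\subsection{A sharp inequality for generalized inverse Gaussian laws}

There remains the case $a>1$, $\gamma>0$, in which $\sigma$ is, up to normalization, the restriction of a generalized inverse Gaussian law. In logarithmic coordinates the inequality takes the following symmetric form.

\begin{prop}\label{pr:gig}
Let $k>1$, $z>0$, $q=2-1/k$ and $P(x)=z\cosh x$. On $H=H^1(\R,e^{-P}dx)$, set
\[
Q(u)=\int\big(k(P-k)u^2-u'^2\big)e^{-P}dx,\qquad\|u\|_q^q=\int|u|^qe^{-P}dx .
\]
The maximum of $Q(u)/\|u\|_q^2$ over $H\setminus\{0\}$ is attained at $u=e^{\pm kx}$. It equals $kz\,m_0^{1-2/q}$, where $m_0=\int e^{\pm(2k-1)x-P}dx$.
\end{prop}

\begin{proof}[End of the proof of Proposition~\ref{pr:model}]
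Extend $f$ to $(0,\infty)$ by constants, and $\sigma$ by the same formula. The energy is unchanged and, by~\eqref{eq:inf}, $D_{p_a}^\sigma(f)$ does not decrease. So we may work on $(0,\infty)$. Put
\[
k=\frac{a+1}2,\qquad z=2\sqrt\gamma,\qquad t=\sqrt\gamma\,e^x,\qquad f=e^{kx}u .
\]
Then $u\in H$, $q=2/p_a$ and $kq=a$. Up to a constant factor, which we drop, $d\sigma=e^{-ax-P}dx$. Thus $|\sigma|=m_0$ and $\int f^qd\sigma=\|u\|_q^q$. Moreover
\[
\frac z2\int\big((a+1)f^2-tf'(t)^2\big)d\sigma=\int\big(kze^xu^2-(u'+ku)^2\big)e^{-P}dx=Q(u),
\]
because $\int2uu'e^{-P}dx=\int P'u^2e^{-P}dx$ and $ze^x-P'=P$. The bound $Q(u)\leq kz\,m_0^{1-2/q}\|u\|_q^2$ is therefore~\eqref{eq:model}.
\end{proof}

To prove Proposition~\ref{pr:gig} we do not classify all critical points. We identify the maximizers through their second variation, a strategy used by Frank and Lieb~\cite{fl} for the Hardy--Littlewood--Sobolev inequality.

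\begin{proof}[Proof of Proposition~\ref{pr:gig}]
The functions $e^{\pm kx}$ solve
\begin{equation}\label{eq:EL}
u''-P'u'+k(P-k)u=kz\,u^{q-1}.
\end{equation}
Multiplying by $ue^{-P}$ and integrating, we see that both give the value $kz\,m_0^{1-2/q}>0$ to the quotient. It suffices to show that a nonnegative maximizer exists and is a multiple of one of them.

\medskip\noindent\emph{Step 1: existence and equations.}
For $u\in C_c^\infty(\R)$, expanding $\int(u'-P'u/2)^2e^{-P}dx\geq0$ gives $\int(P'^2/4-P''/2)u^2e^{-P}dx\leq\int u'^2e^{-P}dx$. By density,
\begin{equation}\label{eq:moment}
\int P^2u^2e^{-P}dx\leq C\|u\|_H^2\qquad\text{for all }u\in H .
\end{equation}
With Rellich's theorem, this shows that $H$ embeds compactly in $L^2(Pe^{-P}dx)$, which in turn embeds continuously in $L^q(e^{-P}dx)$. Ehrling's lemma then yields $k\int Pu^2e^{-P}dx\leq\frac12\|u\|_H^2+C\|u\|_q^2$, so $Q(u)\leq C\|u\|_q^2-\frac12\|u\|_H^2$. A maximizing sequence with $\|u\|_q=1$ is thus bounded in $H$, and any weak limit point is a maximizer. Taking the absolute value, we obtain a maximizer $u\geq0$.

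Since the maximum is positive and $q\neq2$, we can multiply $u$ by a constant so that its Euler--Lagrange equation is~\eqref{eq:EL}. Then $u\in C^2(\R)$, and $u$ is smooth on $\{u>0\}$. On this set, define
\[
w=u^{1/k},\qquad U=w''-w,\qquad W=w'^2-w^2,\qquad\theta=w^{2k-2}e^{-P}.
\]
Equation~\eqref{eq:EL} becomes
\begin{equation}\label{eq:w}
U+(k-1)\frac Ww+Pw-P'w'=z .
\end{equation}
Since $P''=P$, we have $(Pw-P'w')'=-P'U$. Differentiating $W$ and~\eqref{eq:w}, we get
\begin{equation}\label{eq:system}
W'=2w'U,\qquad(\theta U)'=(k-1)\,\theta\,\frac{w'W}{w^2}.
\end{equation}

\medskip\noindent\emph{Step 2: the bound $|w'|\leq w$.}
Suppose that the open set $\{u>0,\ W>0\}$ has a component $(x_1,x_2)$. The derivative $w'$ does not vanish there. After the reflection $x\mapsto-x$ if necessary, $w'>0$ on $(x_1,x_2)$. By~\eqref{eq:system}, $\theta U$ is strictly increasing on this interval.

Assume first that $U(x_3)>0$ for some $x_3\in(x_1,x_2)$. Then $w$ and $W$ increase on $(x_3,x_2)$, which forces $x_2=+\infty$. For $x\geq x_3$ we have $(u^2)'\geq0$ and
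\[
(u^2)''\geq2kw^{2k-1}w''\geq2kw\,e^P\theta U\geq\delta e^P
\]
for some $\delta>0$. Hence $u(x)^2\geq\delta\int_{x_3}^x(x-s)e^{P(s)}ds$. For large $x$, we have $P(s)\geq P(x)-1$ on $[x-1/P(x),x]$, so $u^2\geq\frac\delta{2e}P^{-2}e^P$. This contradicts~\eqref{eq:moment}.

So $U\leq0$ on $(x_1,x_2)$. Then $W$ is nonincreasing, so that $W$ and $w'$ are bounded below by a positive constant as $x\downarrow x_1$. Consequently $x_1$ is finite and $u(x_1)=0$, and $u'(x_1)=0$ because $u\geq0$. To the right of $x_1$ and close to it, $u'^2=2\int_{x_1}^xu'u''\leq Cu$. Thus, as $x\downarrow x_1$,
\[
w^{2k-3}w'^2=\frac{u'^2}{k^2w}\leq Cw^{k-1}\to0,\qquad w^{2k-2}w'=\frac1kw^{k-1}u'\to0 .
\]
By~\eqref{eq:w}, $\theta U\to0$ as $x\downarrow x_1$. This is impossible for a nonpositive, strictly increasing function.

We have shown that $|w'|\leq w$ on $\{u>0\}$. So $\log w$ cannot tend to $-\infty$ at a finite point, and $u>0$ on all of $\R$. The function $\zeta=w'/w$ satisfies
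\begin{equation}\label{eq:zeta}
|\zeta|\leq1,\qquad\frac Uw=\zeta'+\zeta^2-1\leq\zeta' .
\end{equation}
Call a function \emph{tame} if it is $O(e^{C|x|})$ for some $C$. The functions $w$, $1/w$ and $w'$ are tame, and by~\eqref{eq:w} so are all the derivatives of $w$ and $\zeta$. As $e^{-P}$ decays doubly exponentially, the integrals below converge and the integrations by parts produce no boundary terms.

\medskip\noindent\emph{Step 3: the second variation.}
Let $\pi=u^qe^{-P}=w^{2k-1}e^{-P}$, viewed also as a measure. For a bounded Lipschitz function $\phi$, testing~\eqref{eq:EL} against $u\phi^2e^{-P}$ gives
\[
Q(u\phi)=kz\int\phi^2d\pi-\int w\phi'^2d\pi .
\]
By maximality, this is at most $kz|\pi|^{1-2/q}(\int|\phi|^qd\pi)^{2/q}$. Take $\phi=1+\eps v$ and compare the terms of order $\eps^2$. Since $k(2-q)=1$, we obtain
\[
z\int v^2d\pi\leq\int wv'^2d\pi\qquad\text{whenever }\int v\,d\pi=0 .
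\]
By truncation, this extends to all $C^1$ functions $v$ with tame derivative. Let
\[
\cA v=\frac1\pi(w\pi v')'=w\big(v''+(2k\zeta-P')v'\big),
\]
and suppose that $v'$ is locally Lipschitz and that $v',v''$ are tame. After subtracting the mean of $v$, we have $\int wv'^2d\pi=-\int v\,\cA v\,d\pi\leq\|v\|_{L^2(\pi)}\|\cA v\|_{L^2(\pi)}$. Therefore
\begin{equation}\label{eq:stab}
z\int wv'^2d\pi\leq\int(\cA v)^2d\pi .
\end{equation}

\medskip\noindent\emph{Step 4: a choice of test functions.}
Dividing~\eqref{eq:w} by $w$ gives $\zeta'+k\zeta^2-P'\zeta+P-k=z/w$. We differentiate and multiply by $w$, to find $\cA\zeta+z\zeta=Pw'-P'w$. One more derivative yields
\begin{equation}\label{eq:key}
(\cA\zeta)'+z\zeta'=PU .
\end{equation}
Let $E$ be either $\{\zeta'<0\}$ or $\R$, and let $v$ be a primitive of $\zeta'\mathbf 1_E$. In both cases $v'$ is locally Lipschitz, and $\cA v=\mathbf 1_E\,\cA\zeta$ almost everywhere. By~\eqref{eq:key},
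\[
\int(\cA v)^2d\pi=\int\cA\zeta\,(w\pi v')'dx=-\int(\cA\zeta)'\,wv'\,d\pi=z\int wv'^2d\pi-\int_EPU\zeta'w\,d\pi .
\]
Comparing with~\eqref{eq:stab}, we conclude that
\begin{equation}\label{eq:sign}
\int_EPU\zeta'w\,d\pi\leq0\qquad\text{for }E=\{\zeta'<0\}\text{ and for }E=\R .
\end{equation}

\medskip\noindent\emph{Step 5: conclusion.}
By~\eqref{eq:zeta}, $U\zeta'>0$ on the open set $\{\zeta'<0\}$. So this set is empty by~\eqref{eq:sign}, and $\zeta$ is nondecreasing. By~\eqref{eq:system},
\begin{equation}\label{eq:last}
(\theta U)'=(k-1)\,\theta w\,\zeta(\zeta^2-1).
\end{equation}
If $\zeta(x)\leq0$, this derivative is nonnegative on $(-\infty,x]$. If $\zeta(x)\geq0$, it is nonpositive on $[x,+\infty)$. As $\theta U$ tends to $0$ at $\pm\infty$, we get $U(x)\geq0$ in both cases. Then $U\zeta'w\geq U^2$ by~\eqref{eq:zeta}, and~\eqref{eq:sign} with $E=\R$ gives $U\equiv0$.

By~\eqref{eq:last}, the continuous function $\zeta$ is now a constant in $\{-1,0,1\}$, and $0=U/w=\zeta^2-1$ excludes the value $0$. Hence $u$ is a multiple of $e^{kx}$ or of $e^{-kx}$.
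\end{proof}

\end{document}
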